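# A Short Proof of the Randomness Bound for Secure Distributed Linearly Separable Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user must learn the sum of $K$ messages from any $N_{\rm r}$ of $N$ servers, and must learn nothing more from all $N$ answers. Wan, Sun, Ji and Caire gave a recursively defined amount of shared randomness that suffices at the minimum computation and communication costs. We prove their theorem at full strength by a short, self-contained argument. A scheme is described by an affine subspace whose vectors all have large Hamming weight, and the randomness size is its dimension. Apart from repeating coordinates, the recursion needs two operations: forming a cone and appending one coordinate. We also reprove their optimality theorem, replacing its induction by one exchange argument. The same proofs give a smaller randomness size for infinitely many parameters.

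## I. Introduction

In distributed linearly separable computation [2], each of $N$ servers stores some of $K$ datasets, and each dataset determines a message. A user wants linear combinations of the messages but can count on only $N_{\rm r}$ answers. When the target is the sum, this is gradient coding [3], and every dataset must be stored at least $M'=N-N_{\rm r}+1$ times. In the secure version, the servers use shared randomness to hide everything except the sum. The relevant earlier results fall into three groups.

- *Without security.* Replication $M'$ suffices when each answer is as long as one message [3]. Constructions from Reed–Solomon and cyclic MDS codes appear in [4], [5].
- *With security.* Wan, Sun, Ji and Caire [1] combined five schemes to achieve randomness size $h(N,M')-1$ at the same costs, with $h$ as in (2) below. This is their main theorem [1, Theorem 6]. They showed that the value is optimal when $M'/\gcd(N,M')\le4$ [1, Theorem 7].
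- *Later extensions.* Zhou et al. [6] carried the same case division over to larger computation costs. You et al. [7] studied keys shared only within groups of servers.

An example shows the viewpoint used here. Let $K=N=3$ and $N_{\rm r}=2$, and consider the line $\{(t,t+1,t+2):t\in\mathbb F_3\}$. It contains $(0,1,2)$, $(-1,0,1)$ and $(-2,-1,0)$. With these as the coefficient vectors of the messages $W_1,W_2,W_3$, and with a uniform key $Q$, the answers are

$$X_1=Q-W_2-2W_3,\qquad X_2=Q+W_1-W_3,\qquad X_3=Q+2W_1+W_2 .$$

They have the form $(U,U+S,U+2S)$, where $S$ is the sum and $U$ is uniform and independent of the messages. Any two answers determine $S$, because no point of the line has two zero coordinates. One key symbol suffices, because a line has dimension one.

The proof in [1] designs the servers' transmission vectors and then examines each type of responding set. Its Schemes 4 and 5 require three independence lemmas, each proved by finding a specialization for the Schwartz–Zippel lemma. Two of these draw on the appendices of [2]. Scheme 5 also uses an extra recoverability property of the schemes that it calls. The proof below needs none of these steps.

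### Contributions

- We obtain Schemes 2 and 3 of [1] from a single cone construction.
- We settle the two difficult cases, Schemes 4 and 5, with one elementary lemma on appending a coordinate. For Scheme 4, exchanging the roles of servers and datasets turns the odd case into the even case plus one coordinate.
- We replace the induction behind [1, Lemma 4] by a direct argument that applies to more parameters.

The function $h$, the underlying data assignments and the entropy argument in Appendix A are due to [1]. Hiding a secret in the choice of a coset is classical [8], [9]. Gradient codes are described through minimum distance in [5], [10], and our polynomial scheme is essentially that of [4], [5]. The appending lemma and the exchange argument are related to principal extension and circuit elimination in matroid theory [11]. No result from these works is assumed.

### Paper Organization

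Section II fixes the model and Section III states the results. Section IV contains the whole proof of the main theorem. Section V concludes, and the appendices prove the converse and optimality statements.

### Notation Convention

We write $[n]=\{1,\ldots,n\}$, and $\mathbf 1_m$ for the all-ones vector of length $m$. The *support* of a vector is the set of its nonzero coordinates, and its *weight* is the size of that set. Entropies are in base $q$. Statement numbers from [1] refer to its arXiv version.

## II. System Model

We use the model of [1] with one requested sum and minimum computation cost. Let $1\le N_{\rm r}\le N$, let $N$ divide $K$, and put

$$M'=N-N_{\rm r}+1,\qquad M=\frac KN M'.$$

Dataset $k\in[K]$ determines a message $W_k$. The messages are independent and uniform on $\mathbb F_q^L$, and the user wants $S=W_1+\cdots+W_K$. As in [1], the field is sufficiently large. Every prime power $q>2^N$ will do.

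*Data assignment phase.* Server $n$ holds a set $\mathcal Z_n\subseteq[K]$ of at most $M$ datasets. All servers know a random variable $Q$ that is independent of the datasets. The *randomness size* is $\eta=H(Q)/L$.

*Computing phase.* Server $n$ sends $X_n\in\mathbb F_q^{T_n}$, a function of $Q$ and $(W_k:k\in\mathcal Z_n)$. We write $X_{\mathcal A}=(X_n:n\in\mathcal A)$.

*Decoding phase.* Whenever $|\mathcal A|=N_{\rm r}$, the answers $X_{\mathcal A}$ must determine $S$. Security means

$$I(W_1,\ldots,W_K;X_{[N]}\mid S)=0. \tag{1}$$

The *communication cost* is $R=\max_{|\mathcal A|=N_{\rm r}}\sum_{n\in\mathcal A}T_n/L$. Let $\eta^\star$ be the least randomness size among schemes of optimal communication cost.

## III. Main Results

We begin with the lower bounds, which are proved in Appendix A.

**Theorem 1.** *Every scheme has $R\ge N_{\rm r}$ and $\eta\ge\lceil N/M'\rceil-1$. If the remainder of $N$ on division by $M'$ exceeds $M'/2$, then $\eta\ge\lceil N/M'\rceil$.*

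The first two bounds are known [1], [2]. The third extends [1, Lemma 4], which treats the remainder $M'-g$ when $g=\gcd(N,M')\le M'/3$.

For integers $1\le m\le n$ with $g=\gcd(n,m)$, define $h(n,m)$ by the first applicable line of

$$
h(n,m)=\begin{cases}
h(n/g,\ m/g), & g>1,\\
n, & m=1,\\
h\big(n-\lfloor n/m-1\rfloor m,\ m\big)+\lfloor n/m-1\rfloor, & n>2m,\\
h(n-m,\ m/2)+1, & 1.5m\le n<2m,\ m\text{ even},\\
n-(3m-5)/2, & 1.5m\le n<2m,\ m\text{ odd},\\
h(m,\ 2m-n), & m<n<1.5m.
\end{cases}\tag{2}
$$

The cases $n=m$ and $n=2m$ fall under the first two lines. Every recursive call lowers $n$, so $h$ is well defined.

**Theorem 2 (main theorem; [1, Theorem 6]).** *There is a secure scheme with the optimal communication cost $R=N_{\rm r}$ and with $\eta\le h(N,M')-1$.*

**Remark 1 (idea of the proof).** We look for an affine subspace of $\mathbb F_q^N$ of small dimension whose vectors all have weight at least $M'$. A cone adds one dimension and multiplies the weight bound by a chosen integer. Appending a coordinate adds no dimension and raises the weight bound by one. The latter is possible because a vector of minimum weight is determined by its support, so the new coordinate must be nonzero at only a bounded number of points.

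Appendix B compares Theorems 1 and 2 to obtain the following.

**Theorem 3 (including [1, Theorem 7]).** *Let $g=\gcd(N,M')$ and $a=M'/g$, and let $\rho$ be the remainder of $N/g$ on division by $a$. If $a\le4$, then $\eta^\star=h(N,M')-1$. The same holds for every $a$ if $\rho=1$ or $2\rho=a+1$.*

## IV. Achievable Schemes for Theorem 2

For $1\le m\le n\le N$, an **$(n,m)$-coset** is an affine subspace $\mathcal C\subseteq\mathbb F_q^n$ together with a list of $n$ of its vectors, called *columns*, with repetitions allowed, such that:

- **(C1)** every vector of $\mathcal C$ has weight at least $m$;
- **(C2)** each coordinate is nonzero in at most $m$ columns.

By (C1), the columns have at least $nm$ nonzero entries in total. Hence each coordinate is nonzero in exactly $m$ columns.

**Lemma 1.** *An $(N,M')$-coset $\mathcal C$ gives a secure scheme with $R=N_{\rm r}$ and $\eta=\dim\mathcal C$.*

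*Proof.* We treat the $L$ symbol positions separately with independent keys, so assume $L=1$. Write $\mathcal C=\mathbf b+\mathcal V$, where $\mathcal V$ is a linear subspace.

*Assignment phase.* Repeat the list of columns $K/N$ times to get $\mathbf b_1,\ldots,\mathbf b_K$. Give dataset $k$ to the servers in the support of $\mathbf b_k$. By (C2), each server holds at most $M$ datasets.

*Computing phase.* Let $Q$ be uniform on $\mathcal V$. Each server sends its own coordinate of

$$X_{[N]}=Q+\sum_{k=1}^K W_k\mathbf b_k .$$

Given the messages, this vector is uniform on $S\mathbf b+\mathcal V$. That distribution depends only on $S$, which proves (1).

*Decoding phase.* If $\mathbf x\in s\mathbf b+\mathcal V$ and $\mathbf x'\in s'\mathbf b+\mathcal V$ with $s\ne s'$, then $(\mathbf x-\mathbf x')/(s-s')\in\mathcal C$. By (C1), $\mathbf x$ and $\mathbf x'$ agree in at most $N-M'=N_{\rm r}-1$ coordinates. Thus any $N_{\rm r}$ answers determine $S$. ∎

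**Lemma 2 (appending a coordinate).** *Let $\mathcal P\subseteq\mathcal C\subseteq\mathbb F_q^n$ be nonempty affine subspaces, with $n\le N$. Suppose that all vectors of $\mathcal C$ have weight at least $m$, and all vectors of $\mathcal P$ have weight at least $m+1$. Then there is an affine function $\lambda:\mathbb F_q^n\to\mathbb F_q$, vanishing on $\mathcal P$, such that $(\mathbf x,\lambda(\mathbf x))$ has weight at least $m+1$ for every $\mathbf x\in\mathcal C$.*

*Proof.* Two distinct vectors of weight $m$ in $\mathcal C$ cannot have the same support. Otherwise some point of the line through them would vanish at a coordinate where they differ, and would have weight less than $m$. So $\mathcal C$ has at most $\binom nm<q$ vectors of weight $m$, and none lies in $\mathcal P$.

Choose $\lambda$ uniformly among the affine functions that vanish on $\mathcal P$. At any fixed point outside $\mathcal P$, it vanishes with probability $1/q$. By the union bound, some choice is nonzero at every vector of weight $m$ in $\mathcal C$. ∎

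The extended vectors $(\mathbf x,\lambda(\mathbf x))$ form an affine subspace of the same dimension as $\mathcal C$.

Let $d(n,m)$ be the least dimension of an $(n,m)$-coset. We prove the following for positive integers $m\le n$, $g$ and $j$, whenever the length on the left is at most $N$:

$$d(n,m)\le n-m, \tag{3}$$

$$d(gn,gm)\le d(n,m), \tag{4}$$

$$d(n+jm,\ jm)\le d(n,m)+1\quad\text{if }(j-1)n\le jm, \tag{5}$$

$$d(n+2m+1,\ 2m+1)\le n-m+1\quad\text{if }m<n\le2m, \tag{6}$$

$$d(2n-m,\ n)\le d(n,m). \tag{7}$$

### A. Schemes for (3) and (4): polynomials and repetition

Put $r=n-m$. Fix distinct nonzero elements $\alpha_1,\ldots,\alpha_n\in\mathbb F_q$, indexed modulo $n$. The vectors $(f(\alpha_1),\ldots,f(\alpha_n))$, with $f$ monic of degree $r$, form an affine subspace of dimension $r$. It satisfies (C1), since $f$ has at most $r$ roots. As columns, take the evaluations of

$$f_{i,r}(z)=\prod_{s=1}^{r}(z-\alpha_{i+s}),\qquad i\in[n].$$

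Each evaluation point is a root of exactly $r$ of these polynomials. This gives (C2) and proves (3).

For (4), take an $(n,m)$-coset and repeat every coordinate and every column $g$ times.

### B. Scheme for (5): the cone

Let $\mathcal C=\mathbf b+\mathcal V$ be an $(n,m)$-coset with columns $\mathbf b_1,\ldots,\mathbf b_n$. Fix distinct nonzero $c_1,\ldots,c_j\in\mathbb F_q$. The *cone* over $\mathcal C$ consists of the vectors

$$\big(t\mathbf b+\mathbf v,\ (t-c_1)\mathbf 1_m,\ \ldots,\ (t-c_j)\mathbf 1_m\big),\qquad t\in\mathbb F_q,\ \mathbf v\in\mathcal V .$$

It is an affine subspace of dimension $\dim\mathcal C+1$.

If $t=0$, the last $j$ blocks have total weight $jm$. If $t\neq0$, the first block lies in $t\mathcal C$ and has weight at least $m$, while at most one of the other blocks vanishes. In both cases the weight is at least $jm$, which is (C1).

For each $i\in[j]$ and $s\in[n]$, take the column with $t=c_i$ and first block $c_i\mathbf b_s$. Add $jm-(j-1)n$ copies of the vector with $t=0$ and $\mathbf v=\mathbf 0$. This makes $n+jm$ columns. A coordinate of the first block is nonzero in $jm$ of them. A coordinate of the block $(t-c_i)\mathbf 1_m$ vanishes in the $n$ columns with $t=c_i$, so it is nonzero in at most $jm$. This gives (C2) and proves (5).

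### C. Scheme for (6): a cone with one more coordinate

**Example 1.** We construct an $(8,5)$-coset of dimension two, for which $\mathbb F_7$ is already large enough. Consider the vectors

$$(t+v,\ 2t+v,\ 3t+v\mid t-1,\ t-1\mid t+1,\ t+1\mid v-t+1),\qquad t,v\in\mathbb F_7 .$$

The first seven coordinates form a cone. At most three of them vanish, and three vanish only at $(t,v)=(0,0)$, $(1,-i)$ and $(-1,i)$ with $i\in[3]$. The last coordinate is nonzero at these seven points, so (C1) holds. For the columns, take $(1,0)$ three times, each $(-1,i)$ once, and $(0,0)$ twice. Every coordinate vanishes in three columns, so (C2) holds.

In general, let $m<n\le2m$ and $r=n-m$. Form the cone with $j=2$ over the polynomial coset of Section IV-A. It consists of the vectors

$$\mathbf x(f)=\big(f(\alpha_1),\ldots,f(\alpha_n),\ (t-c_1)\mathbf 1_m,\ (t-c_2)\mathbf 1_m\big),\qquad \deg f\le r,$$

where $t$ is the coefficient of $z^r$ in $f$. It has dimension $r+1$, and all its vectors have weight at least $2m$.

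Let $\mathcal P=\{\mathbf x(f):t=c_1,\ f(0)=0\}$, which is nonempty because $r\ge1$. Such an $f$ has at most $r-1$ roots among the $\alpha_i$. Its first block therefore has weight at least $m+1$, and its third block has weight $m$. By Lemma 2, we can append a coordinate that vanishes on $\mathcal P$ and makes every weight at least $2m+1$. This is (C1).

As the $n+2m+1$ columns, take the extensions of:

1. the $n$ vectors $\mathbf x(c_1zf_{i,r-1})$ with $i\in[n]$, which lie in $\mathcal P$;
2. the $n$ vectors $\mathbf x(c_2f_{i,r})$ with $i\in[n]$;
3. $2m+1-n$ copies of $\mathbf x(0)$.

A coordinate of the first block is nonzero in $m+1$ columns of the first kind, $m$ of the second kind, and none of the third. The second block and the appended coordinate vanish in all $n$ columns of the first kind. The third block vanishes in all $n$ columns of the second kind. So every coordinate is nonzero in at most $2m+1$ columns, which proves (6).

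### D. Scheme for (7): repeated appending

Let $\mathcal C$ be an $(n,m)$-coset. No coordinate vanishes identically on $\mathcal C$, so each vanishes on at most a fraction $1/q$ of it. Since $q>n$, some $\mathbf p\in\mathcal C$ has weight $n$.

Apply Lemma 2 a total of $n-m$ times, always with $\mathcal P=\{(\mathbf p,0,\ldots,0)\}$. Each application is valid, because this point has weight $n$ and the current weight bound is less than $n$. The resulting subspace has length $2n-m$ and dimension $\dim\mathcal C$, and all its vectors have weight at least $n$.

As columns, take the extensions of the $n$ old columns and $n-m$ copies of $(\mathbf p,0,\ldots,0)$. An old coordinate is nonzero in $m+(n-m)=n$ columns. A new coordinate can be nonzero only in the $n$ old columns. This proves (7).

### E. Proof of Theorem 2

We show that $d(n,m)\le h(n,m)-1$ by induction on $n$. Each line of (2) is matched by one of our inequalities.

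| Case in (2) | Inequality used | Upper bound on $d(n,m)$ |
|---|---|---|
| $g>1$ | (4) | $d(n/g,m/g)$ |
| $m=1$ | (3) | $n-1$ |
| $n>2m$ | (5) with $j=1$, used $e=\lfloor n/m-1\rfloor$ times | $d(n-em,m)+e$ |
| $1.5m\le n<2m$, $m$ even | (5) with $j=2$, for the pair $(n-m,\ m/2)$ | $d(n-m,m/2)+1$ |
| $1.5m\le n<2m$, $m$ odd | (6) for the pair $(n-m,\ (m-1)/2)$ | $n-(3m-5)/2-1$ |
| $m<n<1.5m$ | (7) for the pair $(m,\ 2m-n)$ | $d(m,2m-n)$ |

In the fourth and fifth rows, the hypotheses of (5) and (6) follow from $m/2\le n-m\le m-1$. In every row the last entry is at most $h(n,m)-1$, either directly or by induction. Lemma 1 now gives the theorem. ∎

No row uses coprimality, so the proof also covers any other order of applying the rules in (2).

**Remark 2 (smaller randomness sizes).** Inequalities (5) and (7) hold in wider ranges than (2) uses. With $j=3$, we get $d(13,9)\le d(4,3)+1\le2$, whereas $h(13,9)-1=3$. The gain can be an unbounded factor. For even $s\ge4$, take $M'=s^2+1$ and $N=2M'-s$. Then $h(N,M')-1=s^2/2-s+2$, while (7), (5) and (3) give

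$$d(N,M')\le d(s^2+1,s)\le d(s+1,s)+s-1\le s .$$

**Remark 3 (general linear schemes).** The masking in Lemma 1 also proves [1, Theorem 2]: any linear scheme can be made secure at the same communication cost. Suppose that the answers $\mathbf B\mathbf w$ compute $\mathbf G\mathbf w$, where $\mathbf w$ lists all message symbols. Take $\mathbf u$ uniform on $\ker\mathbf G$ and share $Q=\mathbf B\mathbf u$. The answers $\mathbf B(\mathbf w+\mathbf u)$ decode to $\mathbf G(\mathbf w+\mathbf u)=\mathbf G\mathbf w$, and their distribution given $\mathbf w$ depends only on $\mathbf G\mathbf w$.

## V. Conclusions

The randomness bound of [1] follows from polynomial evaluation, repetition, a cone and a lemma on appending a coordinate. Security and decodability are proved once, in Lemma 1, after which each construction needs only a weight bound and a count of columns. Remark 2 shows that $h-1$ is not optimal in general. We do not determine $\eta^\star$ for all parameters.

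## Appendix A. Proof of Theorem 1

A *chain* is a sequence of servers, each holding a dataset that none of its predecessors holds. Such sequences are used in [1, Theorem 3], and are known as legal sequences in hypergraph covering [12].

*Step 1: a chain of length $v$ forces $\eta\ge v-1$.* Let $\mathcal B_k$ be the set of servers that do not hold dataset $k$. Their answers are functions of $Q$ and the other messages, so they are jointly independent of $S$. Hence $|\mathcal B_k|\le N_{\rm r}-1$, and every dataset has at least $M'$ holders. Since $KM'=NM$, every dataset has exactly $M'$ holders and every server holds exactly $M$ datasets.

If server $n$ holds dataset $k$, then $\mathcal B_k\cup\{n\}$ has size $N_{\rm r}$ and its answers determine $S$. Therefore

$$T_n\ge H(X_n\mid X_{\mathcal B_k})\ge H(S\mid X_{\mathcal B_k})=L. \tag{8}$$

In particular, $R\ge N_{\rm r}$. In a chain, the predecessors of server $n$ all lie in $\mathcal B_k$ for some $k\in\mathcal Z_n$. The chain rule for entropy, (8) and (1) give

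$$vL\le H(X_{[N]})\le H(S)+H(X_{[N]}\mid S)=L+H(X_{[N]}\mid W_1,\ldots,W_K)\le L+H(Q).$$

*Step 2: there is a chain of length $\ell=\lceil N/M'\rceil=\lceil K/M\rceil$.* Fewer than $\ell$ servers cannot hold all datasets, and a chain that misses a dataset can be extended.

*Step 3: under the remainder condition, there is a chain of length $\ell+1$.* The condition says that $w=\ell M-K$ satisfies $0<w<M/2$. Label the servers of the chain from Step 2 as $1,\ldots,\ell$. We may assume that together they hold all datasets, since otherwise the chain extends.

Call a dataset *private* if exactly one of these servers holds it, and *shared* otherwise. These servers store $K+w$ copies in total, so the number of shared datasets is between $1$ and $w$. Each of them thus has at least $M-w>M/2$ private datasets.

After relabeling, let server $1$ hold a shared dataset $x$ and a private dataset $p$. Some server holds $x$ but not $p$. As $x$ and $p$ have equally many holders, some server $s$ holds $p$ but not $x$.

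- If $s$ misses a private dataset of server $1$, then $(2,\ldots,\ell,s,1)$ is a chain. Servers $2,\ldots,\ell$ contribute private datasets, $s$ contributes $p$, and server $1$ contributes the missed dataset.
- Otherwise, more than half of the datasets of $s$ are private to server $1$. So $s$ misses a private dataset of each of the servers $2,\ldots,\ell$. Then $(s,1,2,\ldots,\ell)$ is a chain, in which server $1$ contributes $x$.

Applying Step 1 to the chains of Steps 2 and 3 proves the theorem. ∎

## Appendix B. Proof of Theorem 3

Write $N/g=ua+\rho$ and $\ell=\lceil N/M'\rceil$. If $a=1$, then $h(N,M')=\ell$, and Theorems 1 and 2 agree. Otherwise $\rho\ge1$ is coprime to $a$, we have $\ell=u+1$, and (2) gives

$$h(N,M')=\ell-2+h(a+\rho,a).$$

- If $\rho=1$, then $h(a+1,a)=\cdots=h(3,2)=2$. The achievable size is $\ell-1$, which meets the general bound in Theorem 1.
- If $2\rho=a+1$, then $h(a+\rho,a)=3$ by the fifth line of (2). If $(a,\rho)=(4,3)$, then $h(7,4)=h(3,2)+1=3$. In both cases the achievable size is $\ell$. Since $\rho>a/2$, this meets the last bound in Theorem 1.

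For $2\le a\le4$, the possible pairs $(a,\rho)$ are $(2,1)$, $(3,1)$, $(4,1)$, $(3,2)$ and $(4,3)$, and all are covered. ∎
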